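\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{The Value of Adaptivity in the\\ Erd\H{o}s--R\'enyi Coin-Weighing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptivity is shown to help in the Erd\H{o}s--R\'enyi coin-weighing problem, and
its gain is determined. The counterfeit coins among $n$ coins can be identified
with $2n/(\log_2 n+\log_2\log_2 n+O(1))$ adaptive weighings on a spring scale in
the worst case. This is fewer than any non-adaptive strategy needs, and it is
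optimal. The strategy is deterministic, runs in polynomial time, and has at most
$\log^* n$ rounds. If only a fixed number $r$ of rounds is allowed, then the
denominator drops by an amount of the order of the $(r+1)$-fold iterated
logarithm of $n$. Every additional round thus helps, and $\log^* n-O(1)$ rounds
are needed to attain the formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

Motivated by Bracher and Lapidoth's treatment of zero-error communication with
feedback over state-dependent channels \cite{BL}, we study a classical search
problem in which feedback has so far been of no use. Each of $n$ coins is genuine
or counterfeit, and weighing a set of coins reveals how many counterfeit coins it
contains. The problem, which goes back to Shapiro and Fine \cite{SF} and to
Erd\H{o}s and R\'enyi \cite{ER}, is to identify all the counterfeit coins with as
few weighings as possible. The best strategies known are the non-adaptive designs
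of Lindstr\"om \cite{Lin} and of Cantor and Mills \cite{CM} from the 1960s.
Whether a weighing can be made more informative by choosing it in the light of
earlier outcomes, and by how much, has remained open
\cite[Section~1]{Mar}. We show that it can, and we determine the gain to within a
constant number of bits per weighing.

Our strategy resembles the scheme of \cite{BL}, which builds on the work of Ahlswede
\cite{Ahl} and Dueck \cite{Due}, in that a phase of a zero-error feedback scheme
need not decode anything completely. Its task can be to confine the unknowns,
including the state that disturbs some other part of the transmission, to a short
list that is common knowledge. A later phase is then tailored to this list and
resolves it. In \cite{BL} resolving the list is cheap because the list is short.
Here it costs no weighings at all. Each of our rounds leaves behind many lists of
two candidates, and we arrange that the two candidates differ on many coins. Those
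coins then act as one heavy coin, which the next round weighs on top of a full
load of fresh coins.

We also determine how the gain depends on the number of rounds of adaptivity. The
answer is a hierarchy governed by iterated logarithms, in which two rounds already
achieve all but a vanishing fraction of the gain.

The remainder of this section fixes notation, recalls what is known, and relates
the problem to the adder channel. The results are stated in
Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, with three
auxiliary lemmas deferred to the appendices. Section~\ref{sec:summary} is a
summary.

\subsection{Notation and Terminology}

Logarithms and entropies are to base $2$, $h_{\rm b}(\cdot)$ is the binary entropy
function, and $[a:b]$ is the set of integers from $a$ to $b$. The iterated
logarithms are
\[
\log^{(0)}u=u,\qquad \log^{(j+1)}u=\max\bigl\{1,\log(\log^{(j)}u)\bigr\},
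\]
and $\log^*u$ is the least $j$ for which $\log^{(j)}u=1$.

The coins are described by a vector $x\in\{0,1\}^n$ whose ones mark the
counterfeit coins. A \emph{weighing} is a vector $a\in\{0,1\}^n$, and its
\emph{outcome} is the integer $a\cdot x$.

For $s,s'\in\F_2^k$ we write $|s|$ for the Hamming weight of $s$, and
$s\subseteq s'$ if the support of $s$ is contained in that of $s'$. The Fourier
transform of $f\colon\F_2^k\to\mathbb R$ is
\[
\hat f(s)=2^{-k}\sum_{t\in\F_2^k}f(t)\,\chi_s(t),\qquad \chi_s(t)=(-1)^{s\cdot t}.
\]

\subsection{Known Bounds}

Let $Q_1(n)$ and $Q(n)$ be the least number of weighings that suffice in the worst
case without and with adaptivity. The designs of \cite{Lin,CM} handle $k2^{k-1}$
coins with $2^k-1$ weighings. Together with the lower bound of Erd\H{o}s and
R\'enyi \cite{ER}, in the sharper form given by the second-moment and entropy
methods \cite{Mos,Pip}, they yield
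\begin{equation}\label{eq:static}
\frac{2n}{\log n+O(1)}\le Q_1(n)\le\frac{2n}{\log n-\log\log n-O(1)}.
\end{equation}
For adaptive strategies, the bounds recorded in \cite{Mar} are
\begin{equation}\label{eq:counting}
\frac{n}{\log(n+1)}\le Q(n)\le Q_1(n),
\end{equation}
the first of which holds because a weighing has at most $n+1$ outcomes. To our
knowledge it was not known whether $Q(n)<Q_1(n)$ for large $n$.

More is known when the number of counterfeit coins is small and given. Adaptivity
helps when there are two (see \cite{FHJ} and its references), and gains on average
have been observed experimentally when there are up to eight \cite{SJ}. For a
growing number of counterfeit coins, Bshouty's adaptive algorithm \cite{Bsh}
approaches the non-adaptive lower bound but does not cross it.

\subsection{Connection to the Adder Channel}\label{sec:adder}

An adaptive strategy is a zero-error feedback code for the $n$-user binary adder
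channel in which every user has a single bit to send: User~$i$ transmits $x_i$
when Coin~$i$ is on the scale and $0$ when it is not. On multiple-access channels,
feedback helps because it lets the users cooperate in resolving the receiver's
residual ambiguity \cite{GW,CL,Due}. On the $n$-user Gaussian channel, Kramer
\cite{Kra} obtained in this way a gain of about $\frac12\log\log n$ bits per
channel use.

These schemes do not apply to coins. They use long messages, and their encoders
compute new functions of the message after each block, whereas a coin can only be
on the scale or off it. Moreover, a worst-case strategy cannot count on the
outcomes being typical. We shall see that a gain of the size found by Kramer is
nevertheless attainable.

\section{Problem Formulation and Results}\label{sec:results}

\begin{definition}
An \emph{$r$-round strategy} for $n$ coins specifies, for every $b\in[1:r]$, a
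list of weighings to be carried out in Round~$b$. The list, including its length,
may depend on the outcomes of the earlier rounds. The strategy is
\emph{zero-error} if distinct vectors $x\in\{0,1\}^n$ produce distinct sequences
of outcomes, and its \emph{cost} is the maximum over $x$ of the total number of
weighings. The least cost of a zero-error $r$-round strategy is denoted $Q_r(n)$,
and $Q(n)=\min_r Q_r(n)$.
\end{definition}

A strategy for more than $n$ coins also serves for $n$ coins, because the missing
coins can be regarded as genuine and left off the scale. All our results are
asymptotic, and we have not tried to optimize their constants.

\subsection{Unlimited Adaptivity}

Our main result determines $Q(n)$ up to an additive term of order $n/\log^2n$.

\begin{theorem}\label{th:main}
For all sufficiently large $n$,
\begin{equation}\label{eq:main}
\frac{2n}{\log n+\log\log n+3}\le Q(n)\le\frac{2n}{\log n+\log\log n-67}.
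\end{equation}
The upper bound is achieved by a deterministic strategy with at most $\log^*n$
rounds whose weighings and decoding can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
See Sections~\ref{sec:direct} and~\ref{sec:converse}.
\end{proof}

The substance of the theorem is its upper bound. The lower bound takes only a few
lines and serves to show that the strategy cannot be improved except in the
constant. Comparing \eqref{eq:main} with \eqref{eq:static}, we see that adaptivity
helps:

\begin{corollary}\label{co:helps}
As $n$ tends to infinity,
\[
Q(n)=\frac{2n}{\log n}-\frac{2n\log\log n}{\log^2n}+O\Bigl(\frac{n}{\log^2n}\Bigr)
\qquad\text{and}\qquad
Q_1(n)-Q(n)\ge\bigl(2-o(1)\bigr)\frac{n\log\log n}{\log^2n}.
\]
\end{corollary}

\begin{remark}
The results of this paper also hold for Mastermind with two colors, where a query
$a$ returns the Hamming distance $|x|+|a|-2\,a\cdot x$. Indeed, one extra query in
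the first round reveals $|x|$ in either game, after which the two games are the
same.
\end{remark}

\subsection{Limited Adaptivity}

We measure the loss due to a limit of $r$ rounds by the number $G_r(n)$ defined by
\begin{equation}\label{eq:defG}
Q_r(n)=\frac{2n}{\log n+\log\log n-G_r(n)}.
\end{equation}

\begin{theorem}\label{th:rounds}
There exists an $n_0$ such that, for all $n\ge n_0$ and all $r\ge1$,
\begin{equation}\label{eq:rounds}
\tfrac12\log^{(r+1)}n-9\;\le\;G_r(n)\;\le\;4\log^{(r+1)}n+63 .
\end{equation}
The upper bound is achieved by a deterministic polynomial-time strategy.
\end{theorem}

\begin{proof}
See Sections~\ref{sec:direct} and~\ref{sec:converse}.
\end{proof}

By \eqref{eq:defG} and \eqref{eq:rounds},
$Q_r(n)-Q_{r'}(n)=(2+o(1))\,(G_r(n)-G_{r'}(n))\,n/\log^2n$, uniformly in $r$ and
$r'$. This has two consequences.

\begin{corollary}\label{co:hierarchy}
Every additional round helps: for each fixed $r\ge1$,
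\[
Q_r(n)-Q_{r+1}(n)=\Theta\Bigl(\frac{n\,\log^{(r+1)}n}{\log^2n}\Bigr).
\]
\end{corollary}

\begin{corollary}\label{co:logstar}
A number of rounds $r=r(n)$ satisfies $Q_r(n)=Q(n)+O(n/\log^2n)$ if, and only if,
$r\ge\log^*n-O(1)$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:direct} establishes the upper bounds of Theorems~\ref{th:main}
and~\ref{th:rounds}, and Section~\ref{sec:converse} the lower bounds.

\subsection{The Direct Parts}\label{sec:direct}

We begin with an outline. Every round is a block of $2^k$ weighings, laid out as
in Lindstr\"om's design. The Fourier transform of the outcomes provides $2^k$
equations, and the coins assigned to an equation are written as the binary digits
of its fractional part, about $k/2$ coins per equation. One coin can contribute at
most $1/2$ to an equation, so the integer part is idle. But a set of $2^j$ coins
that are known to be all genuine or all counterfeit can contribute $2^{j-1}$, and
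its common value can then be read from the integer part. A block that is supplied
with such sets for all $j$ up to about $\log k$ yields about $\log k$ additional
bits per weighing.

The sets are supplied by the preceding block, which we overload. Some of its
equations receive more coins than they can determine, in such a way that each
remaining ambiguity is between two distant candidates. The undetermined coins then
act as an unknown state that interferes with other equations of their block. An
error-correcting code confines this interference to equations that are not needed
until the end. These are decoded last, going backward through the blocks as in
\cite{WvdM}.

Three lemmas prepare the construction. In a \emph{block of order $k$} the
weighings are indexed by $t\in\F_2^k$. Each participating coin $i$ has a
\emph{pattern} $f_i\colon\F_2^k\to\{0,1\}$ and is on the scale in Weighing~$t$
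when $f_i(t)=1$. The outcomes form the function $y=\sum_i x_if_i$, so
\begin{equation}\label{eq:fourier}
\hat y(s)=\sum_i x_i\hat f_i(s),\qquad s\in\F_2^k .
\end{equation}
We refer to the vectors $s$ as \emph{indices}. The first lemma provides patterns.
For $V=\{u\colon u\subseteq s\}$ it is Lindstr\"om's construction \cite{Lin} in
the Fourier form of \cite{Bsh}.

\begin{lemma}\label{le:pattern}
Let $s\in\F_2^k$ be nonzero, let $V\subseteq\F_2^k$ be a subspace of dimension
$d\ge1$, and let $v\in[0:2^{d-1}]$. There exists a pattern $f$ such that
$\hat f(s)=v2^{-d}$ and $\hat f$ vanishes outside $\{0\}\cup(s+V)$.
\end{lemma}

The second lemma selects the equations that will be overloaded.

\begin{lemma}\label{le:hosts}
For every $k\ge2^{12}$ there exists a set $\mathcal H\subseteq\F_2^k$ of $2^{k-2}$
indices with the following properties. Every $s\in\mathcal H$ satisfies
$|s|\ge k/2$. For every $s\in\mathcal H$ and $d\le k/4$ there exists a
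$d$-dimensional subspace $V_s$ whose nonzero elements $u$ satisfy $u\subseteq s$
and $|s+u|<k/2$.
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{le:pattern} and~\ref{le:hosts}]
See Appendix~\ref{app:patterns}.
\end{proof}

The third lemma produces the lists of two candidates. Let $j\ge1$ and $w=2^j$. A
\emph{cell of level $j$} consists of $8w+1$ coins $\xi_0,\dots,\xi_{8w-1},c$. Its
\emph{value} is
\begin{equation}\label{eq:cell}
z=\sum_{a=0}^{8w-1}2^a\xi_a+\tau c,\qquad\text{where }\tau=\sum_{a=0}^{2w-1}4^a<2^{4w}.
\end{equation}
The value lies in $[0:R-1]$, where $R=2^{8w}+\tau$ is the \emph{range} of the
cell. Note that
\begin{equation}\label{eq:range}
\log R\le 8w+2^{-4w}\log e ,
\end{equation}
so the coin $c$ hardly enlarges the range.

\begin{lemma}\label{le:cell}
At most two configurations of a level-$j$ cell have a given value. If there are
two, then there exist $2^j$ coins of the cell that are all genuine in one
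configuration and all counterfeit in the other.
\end{lemma}

\begin{proof}
The value and $c$ determine the integer $\sum_a2^a\xi_a$ and hence the
configuration. If both choices of $c$ are possible, then the two integers differ
by $\tau$. In base $4$, adding $\tau$ increases each of the $2w$ lowest digits,
modulo $4$, by one plus a carry of zero or one. Each of these digits therefore
changes. The two configurations thus differ in at least $2w$ of the coins $\xi_a$,
and at least $w$ of these change in the same direction.
\end{proof}

The following proposition describes the strategy. The first sum in
\eqref{eq:count} is the number of coins that the non-adaptive designs would
handle, and the second is the gain.

\begin{proposition}\label{pr:blocks}
Let $2^{12}\le k_1\le\dots\le k_r$ be integers such that
$\Delta_b=k_{b+1}-k_b\le\log k_b-10$ for all $b<r$. Then there exists a zero-error
$r$-round strategy of cost $\sum_{b=1}^r2^{k_b}$ for at least
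\begin{equation}\label{eq:count}
\sum_{b=1}^{r}k_b2^{k_b-1}+\sum_{b=1}^{r-1}2^{k_{b+1}}\bigl(\log k_b-\Delta_b-11\bigr)
\end{equation}
coins.
\end{proposition}

\begin{proof}
Round~$b$ is a block of order $k_b$, which we call Block~$b$. Each coin belongs to
exactly one block, and within this block it is \emph{located} at a nonzero index.
We describe in turn the patterns of a block's own coins, the coins that it
inherits from the preceding block, and the two decoding passes. We then count the
coins.

\medskip\noindent\emph{The block's own coins.}
Fix $b$, and write $k=k_b$. If $b<r$, then we write $\Delta=\Delta_b$, set
\[
\mu=2^{\Delta+2},\qquad J=J_b=\lfloor\log k\rfloor-\Delta-9\ge1,
\]
and call the indices in the set $\mathcal H$ of Lemma~\ref{le:hosts} the
\emph{hosts} of the block. Block~$r$ has no hosts.

At a nonzero index $s$ that is not a host we locate $|s|$ \emph{plain} coins. They
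receive the patterns of Lemma~\ref{le:pattern} with $V=\{u\colon u\subseteq s\}$
and $v=2^0,\dots,2^{|s|-1}$.

At a host $s$ we locate $\mu$ cells of each level $j\in[1:J]$. Enumerate these
$p=\mu J$ cells, let $R_1,\dots,R_p$ be their ranges and $z_1,\dots,z_p$ their
values, and set
\[
P_i=R_1\cdots R_{i-1},\qquad d=\bigl\lceil\log(R_1\cdots R_p)\bigr\rceil+1,\qquad
\Lambda=\mu\sum_{j=1}^J8\cdot2^j .
\]
We have $\Lambda<2^{\Delta+J+6}\le k/8$ and $\mu\le k/2^8$. Since
$\sum_{j\ge1}2^{-4\cdot2^j}\log e<2^{-7}$, it follows from \eqref{eq:range} that
\begin{equation}\label{eq:d}
d\le\Lambda+\mu/128+2\le k/4 .
\end{equation}
Let $V_s$ be the $d$-dimensional subspace of Lemma~\ref{le:hosts}. A coin of the
$i$-th cell receives the pattern of Lemma~\ref{le:pattern} with $V=V_s$ and with
$v$ equal to $P_i$ times the coin's coefficient in \eqref{eq:cell}. This is
admissible, because $v\le P_iR_i\le2^{d-1}$. We also locate $|s|-d$ plain coins at
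$s$, with $V=\{u\colon u\subseteq s\}$ and $v=2^0,\dots,2^{|s|-d-1}$.

Denote the plain coins at $s$ by $x_{s,0},x_{s,1},\dots$ The coins located at $s$
contribute to $\hat y(s)$ the amount
\begin{equation}\label{eq:sigma}
\sigma(s)=
\begin{cases}
\displaystyle\sum_{a<|s|}2^{a-|s|}x_{s,a}&\text{if $s$ is not a host},\\[3ex]
\displaystyle\sum_{a<|s|-d}2^{a-|s|}x_{s,a}+2^{-d}\sum_{i=1}^pP_iz_i&\text{if $s$ is a host}.
\end{cases}
\end{equation}
At a host, the first sum is smaller than $2^{-d}$, and $\sum_iP_iz_i$ is an
integer smaller than $2^{d-1}$ whose mixed-radix digits are $z_1,\dots,z_p$.
Consequently, at every nonzero index $s$:
\begin{enumerate}
\item[(A)] $0\le\sigma(s)<1$, and $\sigma(s)$ determines the plain coins and the
values of the cells located at $s$.
\end{enumerate}
By Lemmas~\ref{le:pattern} and~\ref{le:hosts}, the coins located elsewhere
interfere as follows:
\begin{enumerate}
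\item[(B)] A coin located at $s'\ne s$ can contribute to $\hat y(s)$ only if
$s\subsetneq s'$. If it belongs to a cell, then it can contribute only if, in
addition, $|s|<k/2$.
\end{enumerate}

\medskip\noindent\emph{The inherited coins.}
Let $b\ge2$, and assume that the values of all the cells of Block~$b-1$ are known
when Round~$b$ begins. (The forward pass below ensures this.) For each level
$j\in[1:J_{b-1}]$, Block~$b-1$ has
$2^{k_{b-1}-2}\cdot2^{\Delta_{b-1}+2}=2^{k_b}$ cells. We can hence assign to every
index $s$ of Block~$b$, including $s=0$, one cell of each level, using every cell
once.

Consider the level-$j$ cell assigned to $s$. If two configurations are compatible
with its value, then we take the $2^j$ coins of Lemma~\ref{le:cell}, give each of
them the pattern $(1+\chi_s)/2$ in Block~$b$, and denote their common value by
$e_j(s)\in\{0,1\}$. If only one configuration is compatible, then the cell takes
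no part in Block~$b$, and we set $e_j(s)=0$. In both cases, the cell's value and
$e_j(s)$ determine all its coins. Block~$1$ inherits no coins.

The transform of $(1+\chi_s)/2$ vanishes outside $\{0,s\}$. For $s\ne0$,
\eqref{eq:fourier} therefore reads
\begin{equation}\label{eq:equation}
\hat y(s)=\iota(s)+\sigma(s)+\sum_j2^{j-1}e_j(s),
\end{equation}
where $\iota(s)$ is the contribution of the block's own coins located at indices
$s'\supsetneq s$. Suppose that $\iota(s)$ is known. By (A), the fractional part of
$\hat y(s)-\iota(s)$ is $\sigma(s)$, and the binary digits of its integer part are
the bits $e_j(s)$. We thus learn the plain coins at $s$, the values of the cells
at $s$, and the bits $e_j(s)$. We call this \emph{reading} the index $s$.

\medskip\noindent\emph{The forward pass.}
Right after Round~$b$ we read the indices $s$ of Block~$b$ with $|s|\ge k_b/2$ in
order of decreasing weight. This is possible, because by (B) the term $\iota(s)$
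involves only plain coins at indices of larger weight, and these have been read.
All the hosts are among these indices. The values of all the cells of Block~$b$
are hence known before Round~$b+1$, as we assumed.

\medskip\noindent\emph{The backward pass.}
After Round~$r$ we process the blocks in the order $b=r,r-1,\dots,1$. We claim
that, when Block~$b$ is reached, all the coins in its cells are known. This is
vacuous for $b=r$. Given the claim for Block~$b$, we can read its remaining
nonzero indices in order of decreasing weight, because all the coins that
contribute to $\iota(s)$ are known by the time $s$ is reached. We then know all
the block's own coins and all the bits $e_j(s)$ with $s\ne0$. Subtracting their
contributions from $\hat y(0)$ leaves $\sum_j2^je_j(0)$, which reveals the bits
$e_j(0)$. All the coins in the cells of Block~$b-1$ are now determined, which
proves the claim for $b-1$. At the end of the pass every coin is known, so the
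strategy is zero-error.

\medskip\noindent\emph{The count.}
An index $s$ that is not a host holds $|s|$ coins. By \eqref{eq:d} and because
$\mu\ge4$, a host holds
\[
(|s|-d)+(\Lambda+\mu J)\ge|s|+\mu J-\mu/128-2\ge|s|+\mu(J-1)
\]
coins. Since $\sum_s|s|=k2^{k-1}$, Block~$r$ has $k_r2^{k_r-1}$ coins, and for
$b<r$ Block~$b$ has at least
\[
k2^{k-1}+2^{k-2}\mu(J-1)\ge k_b2^{k_b-1}+2^{k_{b+1}}\bigl(\log k_b-\Delta_b-11\bigr)
\]
coins. Summing over the blocks yields \eqref{eq:count}.
\end{proof}

It remains to choose the orders of the blocks. The first block gains nothing and
should be small, but a block gains less if it is much larger than its predecessor.
The best compromise leads to the iterated logarithms.

\begin{proof}[Direct Parts of Theorems~\ref{th:main} and~\ref{th:rounds}]
Throughout, ``sufficiently large'' means larger than a constant that does not
depend on $r$. We first show that for every sufficiently large $k$ there exists a
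zero-error strategy with at most $r$ rounds whose cost $m_k$ and number of coins
$N_k$ satisfy
\begin{equation}\label{eq:system}
2^k\le m_k\le2^{k+1},\qquad N_k\ge m_k\,\rho(k),\qquad
\rho(k)=\frac k2+\log k-2\log^{(r)}k-24 .
\end{equation}
For $r=1$ a single block of order $k$ will do. For $r\ge2$ write
$u_b=\log^{(b)}k$, and assume for now that $u_{r-1}>2$. Then
$u_b=2^{u_{b+1}}\ge2u_{b+1}$ for $b\le r-2$, so
\begin{equation}\label{eq:geom}
\sum_{b=1}^{r-1}\frac1{u_b}\le1 .
\end{equation}
Choose $k_b=k-D_b$, where $D_r=0$ and $D_b=\lceil2u_{b+1}\rceil$ for $b<r$. Since
$D_1\le2\log\log k+1$, the hypotheses of Proposition~\ref{pr:blocks} hold for
sufficiently large $k$, and $\log k_b\ge\log k-1$. For $b<r$ we have
$2^{-D_b}\le u_b^{-2}$, so \eqref{eq:geom} implies the bounds on $m_k$. From
\eqref{eq:count}, and from $D_b/2+\Delta_{b-1}\le D_{b-1}\le2u_b+1$, we obtain
\begin{align*}
2^{-k}\Bigl[m_k\Bigl(\frac k2+\log k\Bigr)-N_k\Bigr]
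&\le2^{-D_1}\Bigl(\frac{D_1}2+u_1\Bigr)+\sum_{b=2}^r2^{-D_b}\bigl(2u_b+13\bigr)\\
&\le\frac3{u_1}+\sum_{b=2}^{r-1}\frac9{u_b}+2u_r+13\\
&\le2u_r+22 .
\end{align*}
Since $2^k\le m_k$, this proves \eqref{eq:system} with $22$ in place of $24$. If
$u_{r-1}\le2$, then we use instead the largest number of rounds $r'$ for which
$u_{r'-1}>2$. It satisfies $u_{r'}\le2\le u_r+1$, so \eqref{eq:system} holds in
this case too.

We next consider an arbitrary, sufficiently large budget of $m$ weighings, and let
$K=\lfloor\log m\rfloor-1$. For $k=K,K-1,\dots,\lceil K/2\rceil$ in turn, we take
as many copies of the strategy \eqref{eq:system} as fit into what is left of the
budget. The copies use disjoint sets of coins and separate weighings, and they
share the $r$ rounds. Fewer than $2^{k+2}$ weighings are spent on copies with
parameter $k$, and $O(\sqrt m)$ weighings are left over. Since
$\rho(k)\ge\rho(K)-1-(K-k)/2$ in this range, the number of coins handled is at
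least
\begin{align}
\bigl(m-O(\sqrt m)\bigr)\bigl(\rho(K)-1\bigr)-\sum_{k\le K}2^{k+1}(K-k)
&\ge m\bigl(\rho(K)-4\bigr)\nonumber\\
&\ge m\Bigl(\tfrac12\log m+\log\log m-2\log^{(r+1)}m-30\Bigr),\label{eq:budget}
\end{align}
where we used that the sum equals $2^{K+2}\le2m$, and that
$\log m-2\le K\le\log m$.

Given a sufficiently large $n$, we now choose
\[
m=\biggl\lceil\frac{2n}{\log n+\log\log n-4\log^{(r+1)}n-62}\biggr\rceil .
\]
Then $n/\log n\le m\le n$. Consequently, $\log m\ge\log n-\log\log n$,
$\log\log m\ge\log\log n-1$, and $\log^{(r+1)}m\le\log^{(r+1)}n$. The right-hand
side of \eqref{eq:budget} is therefore at least $n$, so $Q_r(n)\le m$. The
rounding changes the denominator by less than one, and the upper bound in
\eqref{eq:rounds} follows. The choice $r=\log^*n$ gives the upper bound in
\eqref{eq:main}.

Every block has order at most $\log n$. The patterns, the subspaces (which are
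found greedily in Appendix~\ref{app:patterns}), and the Fourier transforms can
hence be computed in time polynomial in $n$.
\end{proof}

\subsection{The Converse Parts}\label{sec:converse}

As in the converse of \cite{BL}, we use that a zero-error scheme remains
zero-error under any distribution on its inputs, and we pick a distribution that
suits the scheme. Two entropy bounds are needed. The first is a martingale version
of the second-moment argument \cite{Mos,Pip}. Its bookkeeping is in the spirit of
the dependence-balance bound of Hekstra and Willems \cite{HW}: an outcome of large
variance must reveal much about individual coins, and there is only so much to
reveal.

\begin{lemma}\label{le:martingale}
Let $X$ have any distribution on $\{0,1\}^n$, and let $Y_1,\dots,Y_m$ be the
outcomes of weighings that are chosen adaptively. For every set
$\mathcal T\subseteq[1:m]$ of size $q\in[1:n]$,
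\[
\sum_{i\in\mathcal T}H(Y_i\,|\,Y^{i-1})\le\frac q2\log\frac{6n^2}q .
\]
\end{lemma}

\begin{proof}
Let $a_i$ be the $i$-th weighing, which is a function of $Y^{i-1}$, and let
$M_i=\E[X\,|\,Y^i]$. Since $Y_i=a_i\cdot X$ is a function of $Y^i$, we have
$Y_i=a_i\cdot M_i$, whereas $\E[Y_i\,|\,Y^{i-1}]=a_i\cdot M_{i-1}$. By the
Cauchy--Schwarz inequality and the orthogonality of martingale increments,
\[
\sum_{i=1}^m\E\bigl[\operatorname{Var}(Y_i\,|\,Y^{i-1})\bigr]
\le n\sum_{i=1}^m\E\|M_i-M_{i-1}\|^2=n\,\E\|M_m-M_0\|^2\le\frac{n^2}4 .
\]
An integer-valued random variable of variance $v$ has entropy at most
$\frac12\log\bigl(2\pi e(v+\frac1{12})\bigr)$, as is seen by adding independent
noise that is uniform on $[-\frac12,\frac12]$. By Jensen's inequality, the sum in
the lemma is thus at most
$\frac q2\log\bigl(2\pi e(\frac{n^2}{4q}+\frac1{12})\bigr)$. The claim follows,
because $n^2/q\ge1$ and $2\pi e/3<6$.
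\end{proof}

The second bound says that a round can outperform non-adaptive weighing only to
the extent that much has been learned before it.

\begin{lemma}\label{le:round}
Let $X$ take values in $\{0,1\}^n$ and have entropy $n-I$. For every fixed matrix
$A\in\{0,1\}^{q\times n}$,
\[
H(AX)\le\frac q2\log\Bigl(2\pi e\,(n+1)\Bigl(1+\frac Iq\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:round}.
\end{proof}

For $I=0$ this lemma recovers the lower bound in \eqref{eq:static}. In the
following we write $\lambda=\log(n+1)$, so that \eqref{eq:counting} and the
strategy of weighing the coins one by one give $n/\lambda\le Q(n)\le Q_r(n)\le n$.

\begin{proof}[Converse Part of Theorem~\ref{th:main}]
Pad an optimal strategy with empty weighings so that it always uses $m=Q(n)$
weighings, and draw $X$ uniformly from $\{0,1\}^n$. The outcomes determine $X$, so
Lemma~\ref{le:martingale} gives
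\[
\frac{2n}m\le\log\frac{6n^2}m\le\log(6n\lambda).
\]
For large $n$ this is at most $\log n+\log\log n+3$.
\end{proof}

\begin{proof}[Converse Part of Theorem~\ref{th:rounds}]
Write $G=G_r(n)$ and $m=Q_r(n)$. We have just shown that $G\ge-3$. This settles
the case $r>\log n$, where $\log^{(r+1)}n=1$. We hence assume that $r\le\log n$,
and that $n$ is so large that this implies $r/m\le1/\lambda$.

Pad the last round of an optimal strategy so that the total number of weighings is
always $m$. The sizes of the rounds may depend on $x$, but they can take at most
$(n+1)^r$ different values jointly. There hence exist sizes $m_1,\dots,m_r$ that
occur for at least $2^n(n+1)^{-r}$ vectors $x$. Draw $X$ uniformly from these
vectors. Since the outcomes determine $X$,
\begin{equation}\label{eq:entropy}
\sum_{i=1}^mH(Y_i\,|\,Y^{i-1})=H(X)\ge n-r\lambda .
\end{equation}
Define
\[
\gamma_b=\frac2\lambda+\frac{m_1+\dots+m_b}m,\qquad b\in[0:r].
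\]

Fix a round $b$ with $m_b\ge1$, and let $\alpha=m_b/m=\gamma_b-\gamma_{b-1}$. Each
outcome has entropy at most $\lambda$. The conditional entropy of $X$ given the
outcomes of the earlier rounds is thus at least $n-\bar I$, where
$\bar I=(r+m_1+\dots+m_{b-1})\lambda$. Note that
\[
1+\frac{\bar I}{m_b}
=\frac\lambda\alpha\Bigl(\frac\alpha\lambda+\frac rm+\frac{m_1+\dots+m_{b-1}}m\Bigr)
\le\frac{\lambda\gamma_{b-1}}\alpha .
\]
Given the earlier outcomes, the weighings of Round~$b$ form a fixed matrix. We
apply Lemma~\ref{le:round} conditionally on these outcomes and average using
Jensen's inequality. Since $2\pi e(n+1)\le18n$ for large $n$, Round~$b$
contributes to the sum in \eqref{eq:entropy} at most
\[
\frac{\alpha m}2\log\frac{18n\lambda\gamma_{b-1}}\alpha .
\]
By Lemma~\ref{le:martingale} and because $n/m\le\lambda$, all the other weighings
together contribute at most
\[
\frac{(1-\alpha)m}2\log\frac{6n\lambda}{1-\alpha},
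\]
which is read as zero if $\alpha=1$. Adding the two bounds and dividing by $m/2$,
we obtain from \eqref{eq:entropy} that
\[
\frac{2n}m-2\le\log(18n\lambda)+h_{\rm b}(\alpha)+\alpha\log\gamma_{b-1}.
\]
By \eqref{eq:defG}, this implies for large $n$ that
\begin{equation}\label{eq:step}
(\gamma_b-\gamma_{b-1})\log\frac1{\gamma_{b-1}}\le G+8 .
\end{equation}
Inequality \eqref{eq:step} also holds if $m_b=0$, and hence for all $b\in[1:r]$.

Let $\kappa=G+9\ge6$. Since $\gamma\log(1/\gamma)\le1$ for all $\gamma>0$, it
follows from \eqref{eq:step} that $\gamma_b\log(1/\gamma_{b-1})\le\kappa$, that
is,
\[
1/\gamma_{b-1}\le2^{\kappa/\gamma_b}.
\]
Define $v_b=2\kappa\max\{1,1/\gamma_b\}$. Then
$\max\{1,1/\gamma_{b-1}\}\le2^{v_b/2}$ and $2\kappa\le2^\kappa\le2^{v_b/2}$, so
\[
v_{b-1}\le2^{v_b},\qquad b\in[1:r].
\]
Because $v_0\ge\kappa\lambda\ge\log n$, and because $\gamma_r\ge1$, we conclude
that
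\[
\log^{(r+1)}n\le\log^{(r)}v_0\le v_r=2(G+9).
\]
This is the lower bound in \eqref{eq:rounds}.
\end{proof}

\section{Summary}\label{sec:summary}

The number of bits that a weighing yields on average, along the worst sequence of
outcomes, depends as follows on the adaptivity that is allowed.
\begin{itemize}
\item Without adaptivity it is at most $\frac12\log n+O(1)$, as was known.
\item With unlimited adaptivity it is $\frac12\log n+\frac12\log\log n+O(1)$
(Theorem~\ref{th:main}).
\item With a fixed number $r$ of rounds it falls short of the latter by
$\Theta(\log^{(r+1)}n)$ (Theorem~\ref{th:rounds}). Each round hence improves on
the one before (Corollary~\ref{co:hierarchy}), and $\log^*n-O(1)$ rounds are
necessary and sufficient to reduce the shortfall to a constant
(Corollary~\ref{co:logstar}).
\end{itemize}

The gain comes from ambiguity that is left on purpose. A round that determines
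fewer coins than it weighs can leave large sets of coins that are known to be
equal, and such sets reach digits of the outcomes that single coins cannot reach.

We have not determined the bounded term in the denominator of \eqref{eq:main}, nor
the coefficient of the iterated logarithm in \eqref{eq:rounds}. For $r=1$ the
latter question is that of closing the gap in \eqref{eq:static}.

\appendix

\section{A Proof of Lemmas~\ref{le:pattern} and~\ref{le:hosts}}\label{app:patterns}

\begin{proof}[Proof of Lemma~\ref{le:pattern}]
Let $u_1,\dots,u_d$ be a basis of $V$. The map
$\pi\colon t\mapsto(u_1\cdot t,\dots,u_d\cdot t)$ takes every value in $\F_2^d$
equally often. Let $g\colon\F_2^k\to\{-1,+1\}$ be a function of $\pi(t)$ that
equals $+1$ for exactly $2^{d-1}+v$ of these values. Then $\hat g$ vanishes
outside $V$, and $\hat g(0)=v2^{1-d}$. The function $f=(1+\chi_sg)/2$ takes values
in $\{0,1\}$, and $\hat f(u)=\hat g(u+s)/2$ for every $u\ne0$. It therefore has
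the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:hosts}]
At least half the indices satisfy $|s|\ge k/2$, and by Hoeffding's inequality at
most a fraction $e^{-2}<1/4$ satisfy $|s|\ge k/2+\sqrt k$. We can thus let
$\mathcal H$ consist of $2^{k-2}$ indices with
\[
k/2\le|s|<k/2+\sqrt k .
\]
The subspaces come from the Gilbert--Varshamov argument. Construct greedily a
maximal binary linear code of length $\lceil k/2\rceil$ whose nonzero codewords
have weight at least $\sqrt k$. By maximality, every vector is at distance less
than $\sqrt k$ from some codeword. There are at most $k^{\sqrt k}$ vectors of
weight less than $\sqrt k$, so the dimension of the code is at least
$k/2-\sqrt k\log k$. For $k\ge2^{12}$ this is at least $k/4$.

Given $s\in\mathcal H$, place a $d$-dimensional subcode on $\lceil k/2\rceil$
coordinates in the support of $s$, and call the resulting subspace $V_s$. Its
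nonzero elements $u$ satisfy $u\subseteq s$ and $|s+u|=|s|-|u|<k/2$.
\end{proof}

\section{A Proof of Lemma~\ref{le:round}}\label{app:round}

\begin{proof}
Let $\Gamma=AA^{\mathsf T}+\mathrm{Id}$ and $B=\Gamma^{-1/2}A$. The operator norm
of $B$ is at most one, and $\det\Gamma\le(n+1)^q$ by Hadamard's inequality.

Let $S_0$ be uniform on $\{-1,+1\}^n$, and let $N$ be an independent standard
Gaussian vector in $\mathbb R^q$. Using $\cosh u\le\exp(u^2/2)$, we obtain
\[
\E\exp\Bigl(\frac{\|BS_0\|^2}4\Bigr)
=\E\exp\Bigl(\frac{N\cdot BS_0}{\sqrt2}\Bigr)
\le\E\exp\Bigl(\frac{\|B^{\mathsf T}N\|^2}4\Bigr)
\le\E\exp\Bigl(\frac{\|N\|^2}4\Bigr)=2^{q/2}.
\]
Let $S$ be the vector with components $2X_i-1$. The relative entropy between the
laws of $S$ and $S_0$ is $I\ln2$ nats. The Donsker--Varadhan inequality
$\E F(S)\le I\ln2+\ln\E\exp F(S_0)$ thus gives
\[
\tfrac14\,\E\|BS\|^2\le(I+q/2)\ln2 .
\]

Let $U$ be uniform on $[-\frac12,\frac12]^q$ and independent of $X$, and define
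$Z=\Gamma^{-1/2}(AS/2+U)$. Then
\[
\E\|Z\|^2=\tfrac14\,\E\|BS\|^2+\tfrac1{12}\operatorname{tr}\Gamma^{-1}\le I+q .
\]
Since $AX$ has integer components, its entropy equals the differential entropy of
$AX+U$, which is a translate of $\Gamma^{1/2}Z$. Gaussians maximize differential
entropy under a second-moment constraint, so
\[
H(AX)=h(Z)+\tfrac12\log\det\Gamma
\le\frac q2\log\Bigl(2\pi e\,\frac{I+q}q\Bigr)+\frac q2\log(n+1).\qedhere
\]
\end{proof}

\end{document}
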